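# A Short Proof of Bounded Envy-Free Cake Cutting for Four Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

Aziz and Mackenzie proved that a cake can be divided completely and without envy among four agents using a bounded number of queries. We give a short, self-contained proof of their theorem. It rests on two observations. First, if the pieces to be trimmed are selected by a simple majority rule, then each can go to either of its two highest bidders. Second, an agent who dominates all but one of the others can be replaced by a copy of that one. The resulting protocol uses at most 246 queries, and a small variation uses 160.

## 1. Introduction

In cake cutting, agents with different tastes share a divisible resource, and a protocol learns their tastes by asking queries. An allocation is envy-free if nobody prefers another agent's share to his own. Divide and Choose finds such an allocation for two agents, and the Selfridge–Conway protocol finds one for three [9]. The protocol of Brams and Taylor [5] handles any number of agents, but already for four its number of queries has no bound independent of the valuations. The first bounded protocol for four agents is due to Aziz and Mackenzie [3].

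**Motivation and Contribution.** The argument of [3] has three components, each with its own case analysis. A core protocol allocates part of the cake, a permutation protocol reallocates pieces so that one agent dominates two others, and a last protocol finishes once every agent does so. *We prove the same theorem by keeping this outline and removing the case analyses.* There are two new steps.

1. We select at most two pieces by a majority rule and auction them separately. One assignment rule then gives both the envy-free allocation and every reallocation that we need (Lemma 2). The permutation protocol becomes a choice between two bidders.
2. Once agent 1 dominates agents 3 and 4, we replace him by a copy of agent 2 and run the same procedure again. Agent 2 cannot gain a lead over his own copy, so he too comes to dominate 3 and 4 (Lemma 1). No domination graph has to be examined.

The proof consists of three short lemmas. It uses no outside results and no assumptions about ties or positive values.

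**Related Work.** Much of the framework comes from [3]: equal cuts by a designated cutter, trimming at the second mark from the right, significant pieces, and the five-run pigeonhole argument of Lemma 3. The comparison with second-price auctions appears in a comment in the arXiv source of that paper. Domination is the irrevocable advantage of [5]. Our selection rule resembles the overdemanded sets of multi-item auctions [6]. Copying agents is a familiar device for unequal entitlements [9], though we have not seen it used as it is here.

Segal-Halevi, Hassidim and Aumann [10] gave a simpler presentation of [3], based on a subroutine with a computer-generated correctness proof. The closest work to ours is by Amanatidis et al. [1], who reduced the number of queries from 584 to 171. Their protocol passes through several domination patterns. It uses a core routine that can exclude agents from competition, together with a separate correction routine. We take from them the goal of having two agents dominate the other two, and the way queries are counted.

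For any number of agents, the first bounded protocol [4] has been followed by single-exponential [11], randomized polynomial [7] and deterministic polynomial [2] protocols. The simplest general proof we know is that of Psomas [8]. It uses a search over orderings justified by compactness, a separation of scales, and a routine that repairs small amounts of envy. Our proof covers only four agents and needs none of these tools.

**Structure of the Paper.** Section 2 fixes the model. Section 3 illustrates the auction with three agents and is not needed for the main theorem. Section 4 contains the whole proof, and Section 5 concludes.

## 2. Preliminaries

**Model.** The cake is $[0,1]$, and a *piece* is a finite, possibly empty, union of intervals. Each agent $i$ has a nonnegative, additive valuation $V_i$ on pieces. Valuations are divisible, meaning that single points are worthless and $V_i([0,x])$ is continuous in $x$.

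We use the two queries of Robertson and Webb [9]. An EVALUATE query returns $V_i([x,y])$. A CUT query, given $x$ and $0\le r\le V_i([x,1])$, returns some $y\ge x$ with $V_i([x,y])=r$. We also let an agent *mark* a piece so that the part to the left, or to the right, of the mark has a prescribed value. Section 4.4 accounts for the cost of marks.

We prove envy-freeness for every profile of valuations. This protects a truthful agent whatever the others report, since their answers can be read as coming from some valuations. (An answer contradicting earlier ones is replaced by a consistent one.)

**Terms and Conventions.** An *allocation* $A$ gives the agents disjoint pieces $A_i$. The unallocated part $R$ is the *residue*, and $A$ is *complete* if $R$ is empty. The *lead* of $i$ over $j$ is $V_i(A_i)-V_i(A_j)$. The allocation is *envy-free* if all leads are nonnegative. When allocations of disjoint parts of the cake are combined, leads add.

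Agent $i$ *dominates* $j$ if his lead over $j$ is at least $V_i(R)$. He then cannot come to envy $j$, however the residue is distributed.

In *Divide and Choose*, one agent splits a piece into two parts that he values equally, and the other picks first. Neither envies the other.

## 3. Protocol for Three Agents

As a warm-up, we recast the three-agent protocol of [3] as an auction. One agent is the *cutter* and the other two are *bidders*.

The cutter divides the cake into three pieces that he values equally. If the bidders can take different favourites, all three pieces are allocated without envy. Otherwise their common favourite is the *lot*, and each bidder's second choice is his *fallback*. Each bidder marks the lot so that the part to the right is worth as much to him as his fallback. The bidder whose mark is further right is the *winner*, with ties broken arbitrarily. The lot is trimmed from the left up to the other bidder's mark. Let $g\ge0$ be the amount by which the winner values the trimmed lot above his fallback.

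Either bidder may now take the trimmed lot. The other takes his fallback, and the cutter takes what remains. Only the winner can be envious: his leads are at least $g$ if he takes the lot, and at least $-g$ if he gives it up.

Run the procedure again on the trimming. If there is no lot this time, give the first lot to its winner and stop. If the two lots have different winners, each takes the lot he won. If they have the same winner, he takes the one with the larger $g$ and gives up the other.

In the last two cases there is no envy, and each bidder holds one lot. The cutter's lead over the holder of a lot is at least his value for its trimming, which contains the final residue. So the cutter dominates both bidders, and they finish by Divide and Choose.

## 4. Protocol for Four Agents

A *double domination protocol* takes any piece, any four valuations and a designated agent. It returns an envy-free allocation of part of the piece in which the designated agent dominates two others. We first show that such a protocol is enough, and then construct one.

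### 4.1 Post Double Domination Protocol

> **Algorithm 1: Post Double Domination Protocol**
>
> *Input:* an envy-free allocation $A$, with residue $R$, in which agent 1 dominates agents 3 and 4.
>
> 1. Let $2'$ be an imaginary agent with valuation $V_2$. Run a double domination protocol on $R$ for agents $2,2',3,4$, with 2 designated. Call the resulting allocation $B$ and its residue $R'$.
> 2. Agent 1 picks the better of $B_2$ and $B_{2'}$, and agent 2 takes the other. Agents 3 and 4 take $B_3$ and $B_4$.
> 3. Agents 3 and 4 share $R'$ by Divide and Choose.

**Lemma 1 (Copy Lemma).** *Algorithm 1 extends $A$ to a complete envy-free allocation.*

*Proof.* Since $B$ is envy-free for both 2 and $2'$, we have $V_2(B_2)=V_2(B_{2'})$. We claim that 2 dominates both 3 and 4 in $B$. If not, he dominates $2'$, over whom his lead is zero. But then $V_2(R')=0$, and he dominates everybody.

Agent 1 dominates 3 and 4 in $A$. He does not envy 2, because $A$ is envy-free and he picks first in Step 2.

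Agent 2 has no envy in $A$. Whichever piece he receives in Step 2, he values it as much as agent 1's, and his leads over 3 and 4 in that step cover all of $R'$.

Agents 3 and 4 have no envy in $A$, in Step 2 or in Step 3, and hence none in total. ∎

### 4.2 Core Protocol

> **Algorithm 2: Core Protocol**
>
> *Input:* a piece $R$ and a cutter. The other three agents are the bidders.
>
> 1. The cutter divides $R$ into four pieces that he values equally. Each bidder fixes a ranking of them by value, breaking ties arbitrarily.
> 2. If some two bidders rank the same piece first, it becomes a *lot*. If, in addition, some two bidders rank the same piece first among the other three, it becomes a second lot. Pieces that are not lots are called *whole*. The *fallback* of bidder $i$ is his highest-ranked whole piece, and $f_i$ is his value for it.
> 3. For each lot, every bidder $i$ who values it at $f_i$ or more marks it so that the part to the right is worth $f_i$ to him. List these bidders by their marks from right to left, breaking ties arbitrarily. The first is the *winner* of the lot and the second is its *runner-up*. Cut the lot at the runner-up's mark. The left part, its *trimming*, goes to the residue.

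Every lot receives at least two marks, because the two bidders who made it a lot rank it above all whole pieces. From now on, "lot" refers to the part that remains after trimming. Step 3 gives, for every lot $L$ and bidder $i$,

$$
\begin{aligned}
V_i(L)&\ge f_i &&\text{if $i$ is the winner or runner-up of $L$,}\\
V_i(L)&\le f_i &&\text{if $i$ is not the winner of $L$.}
\end{aligned}\tag{1}
$$

An *assignment* gives one of the four resulting pieces to each agent. It is *admissible* if the cutter gets a whole piece and each bidder values at most one piece more than his own. The cutter is never envious in an admissible assignment.

**Lemma 2 (Auction Lemma).**

*(a) Some admissible assignment is envy-free.*

*(b) For each lot, there are two admissible assignments that give it to different bidders.*

*Proof.* Suppose the lots have been given to distinct bidders. Then the remaining bidders can all take their fallbacks, leaving a whole piece for the cutter. Indeed, with two lots only one bidder remains, and with fewer lots the three fallbacks are distinct by Step 2. If there is no lot, this already proves the lemma.

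Otherwise, choose a lot $L$, and let $i$ be either its winner or its runner-up. Use the following rule:

> Give $L$ to $i$. Give the other lot, if any, to its winner, or to its runner-up if its winner is $i$. Assign the whole pieces as above.

By (1), each bidder $j$ receives value at least $f_j$, and only lots that he won can be worth more than $f_j$ to him. A bidder who won two lots receives one of them. Hence each bidder values at most one piece more than his own, and the assignment is admissible. The two choices of $i$ prove (b).

For (a), let $i$ be the winner of $L$, where $L$ is chosen to be his preferred lot if he won two. Every winner now holds the best lot that he won, so nobody is envious. ∎

### 4.3 Permutation Protocol

The residue of the Core Protocol does not depend on the assignment. We can therefore run it several times and choose the assignments afterwards.

For a run $t$ that has a lot, the *significant lot* $L_t$ is a lot whose trimming the cutter values most. The *gap* $g_i(t)\ge 0$ of bidder $i$ is the difference between the largest and second largest of his four values for the resulting pieces. In run $t$, his lead over every other agent is

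$$
\begin{aligned}
&\text{at least } g_i(t) &&\text{in an envy-free assignment,}\\
&\text{at least } -g_i(t) &&\text{in an admissible assignment.}
\end{aligned}\tag{2}
$$

> **Algorithm 3: Permutation Protocol**
>
> *Input:* a piece $R_0$ and a designated agent, who is the cutter throughout.
>
> 1. For $t=1,\dots,5$, run the Core Protocol on $R_{t-1}$, obtaining residue $R_t$, and adopt the envy-free assignment of Lemma 2(a). Stop if no cake is left.
> 2. Each bidder *protects* one of runs $1,\dots,4$ in which his gap is largest. Let $u\le4$ be an unprotected run, and let $s\le 4$ be any other run.
> 3. Using Lemma 2(b), replace the assignment of run $u$ by an admissible one that does not give $L_u$ to the holder of $L_s$.

**Lemma 3 (Five Runs Lemma).** *Algorithm 3 is a double domination protocol.*

*Proof.* If it stops in Step 1, the allocation is envy-free with empty residue, so everyone dominates everyone else. Otherwise every run has a lot. The run $u$ exists because three bidders cannot protect four runs.

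Consider the lead of a bidder $i$ over any other agent. By (2), it is at least $-g_i(u)$ in run $u$, at least $g_i(u)$ in the run that he protects, and nonnegative in the other runs. So no bidder is envious. Nor is the cutter, since all five assignments are admissible.

Let $v$ be the cutter's valuation, and let $d_t$ be his value for the trimming of $L_t$. The residue $R_t$ consists of at most two trimmings, each taken from a piece worth $v(R_{t-1})/4$. Thus $v(R_t)\le 2d_t$ and $d_t\le v(R_{t-1})/4$. For $t\le4$ it follows that

$$
v(R_5)\le v(R_{t+1})\le 2d_{t+1}\le \tfrac12\,v(R_t)\le d_t .
$$

The cutter's lead over the holder of $L_t$ is $d_t$ in run $t$ and nonnegative in the other runs. He therefore dominates the holders of $L_s$ and $L_u$, who are different by Step 3. ∎

### 4.4 Overall Protocol

**Theorem 1.** *There is a deterministic protocol that finds a complete envy-free allocation for four agents with at most 246 Robertson–Webb queries, of which at most 91 are CUT queries.*

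*Proof.* Run Algorithm 3 on the entire cake with agent 1 designated. By Lemma 3, after renaming the other agents, he dominates 3 and 4. Now run Algorithm 1, using Algorithm 3 in its first step. By Lemma 1, the result is complete and envy-free.

To count queries, we record $V_i([0,x])$ for all four real agents $i$ and every point $x$ at which the cake has been cut. We start with four queries for the values $V_i([0,1])$. The records give everyone's value for every current piece. They also show in which interval of a piece a requested mark lies, and at what value from that interval's left end. So a mark costs one CUT query. If the cake is then cut at that mark, three EVALUATE queries to the other agents update the records. Agent 2 answers on behalf of $2'$.

A run of the Core Protocol makes at most $3+6=9$ marks and cuts the cake at no more than $3+2=5$ of them. It thus costs at most $9+15=24$ queries. There are at most ten runs, and choosing the assignments needs no queries. Divide and Choose takes one query of each kind. The total is at most $4+240+2=246$, including at most $91$ CUT queries. ∎

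**Remark (160 queries).** The second call to Algorithm 3 can be replaced by the two runs of Section 3, with cutter 2 and bidders 3 and 4. The cutter now makes four equal pieces instead of three. After the bidders are served in a run, two whole pieces remain. Agent 1 picks one and agent 2 takes the other.

The argument of Section 3 applies unchanged to agents 2, 3 and 4. Agent 1 picks before 2 and already dominates 3 and 4, so he is not envious either. Each of these runs makes at most five marks and four cuts, costing $5+12=17$ queries. The total is at most $4+120+34+2=160$ queries, of which at most 56 are CUT queries. If valuations are normalized, as in [1], the first four queries are unnecessary. This gives 156, compared with the 171 of [1], the best earlier bound that we know.

## 5. Discussion

The number four enters the proof in two essential places. In Lemma 2, two lots leave only one bidder to take a whole piece, so no further conflict can arise. In Lemma 1, dominating two agents means dominating all but one, which allows the copy to be introduced.

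Neither fact holds for five agents, and our argument does not replace the general protocols [2, 8]. It would be interesting to know whether five agents admit a comparably short proof that avoids repairing approximate envy.
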